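\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Classifying conjugacy algebras]{A short proof of the
isomorphism theorem for topological conjugacy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Katsoulis proved that two proper continuous self-maps of
locally compact Hausdorff spaces are conjugate exactly when they admit
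algebraically isomorphic topological conjugacy algebras. We give a
short proof of this theorem in its original generality. The
homeomorphism is read off from the constant coefficient of the
isomorphism. A single derivation, which is bounded by the closed graph
theorem, then shows that it intertwines the two maps. The
classification of the semicrossed products
$C_0(X)\times_\eta\bbZ^+$ follows.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The purpose of this paper is to give an elementary proof that a
dynamical system can be recovered from any of its topological
conjugacy algebras. A \textit{dynamical system} $(X,\eta)$ is a
locally compact Hausdorff space together with a proper continuous
self-map. Two systems $(X,\eta)$ and $(Y,\tau)$ are \textit{conjugate}
if $\sigma\circ\tau=\eta\circ\sigma$ for some homeomorphism
$\sigma:Y\to X$. The recovery problem originates with Arveson
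\cite{Arv} and Arveson and Josephson \cite{ArvJ}. Peters \cite{Pet}
introduced the semicrossed products $C_0(X)\times_\eta\bbZ^+$ and
classified them for compact $X$ under a restriction on periodic
points. Hadwin and Hoover \cite{HadH} worked with a much larger class
of algebras and with compact systems in which the set
$\{x:\eta^2(x)=\eta(x)\ne x\}$ has no interior. Power \cite{Pow}
treated homeomorphisms of locally compact spaces. Finally, Davidson
and Katsoulis \cite[Theorem 4.6]{DK} removed all restrictions on the
system, for a class of Banach algebras which they named topological
conjugacy algebras. Theirs is the result that we reprove, as
Theorem~\ref{main}. (Their classification of semicrossed products of
the disc algebra is a separate result and is not considered here.)

The proof in \cite{DK} computes the character space, finds its maximal
analytic discs, and then studies representations onto the $2\times2$
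upper triangular matrices. Since these are not known to be continuous,
it needs Cohen's factorization theorem and, at points which are sent
to a fixed point, whole analytic families of representations, called
pencils. Expositions appear in \cite{DKsurvey, Kat}. For semicrossed
products and tensor algebras there is a second route. One first proves
that the isomorphism is continuous, by way of Sinclair's stability
lemma, and then turns to characters and representations \cite{DKmult},
or to compressions of the Fock representation \cite[Appendix]{KS}. For
general conjugacy algebras that lemma gives continuity only modulo the
elements whose coefficients all vanish \cite[Remark 5.14]{DK}. The
recent extension in \cite{KMWY} concerns isometric isomorphisms.

Our proof has two steps. First, an element on which every character is
real cannot be distinguished by characters from its constant
coefficient (Lemma~\ref{real}). This produces the homeomorphism at
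once. Second, division by the variable $U$ is continuous for
\textit{every} Banach algebra norm on a conjugacy algebra
(Lemma~\ref{division}). As all commutators are divisible by $U$, this
supplies the one bounded derivation that we need. We do not determine
the character space, and we use no maximal discs, pencils,
factorization theorem or stability lemma. Points which are sent to a
fixed point need no special treatment, and compact and non-compact
spaces are handled together. Only textbook facts are assumed: the open
mapping and closed graph theorems, the contractivity of characters,
and Gelfand duality for $C_0(X)$.

We close with a word on the sources of the argument. Analytic families
of characters come from \cite{HadH, Pow}, and the fact that they are
constant on real functions is used in \cite[Section 3]{DK}.
Proposition~\ref{base} is an instance of what Dor-On \cite{Dor} calls
base detection, which he obtains from maximal analytic discs. Our
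derivation is the corner of a $2\times2$ representation of the kind
introduced into classification theory in \cite{KK, Sol}, normalized to
vanish on $C_0(X)$ as in \cite{DKmult, DR}. The final use of the
covariance relation is the calculation in \cite[Lemma 4.1]{DK}, and
the continuity of division by $U$ in the given norm is noted in
\cite[Section 2]{DK}. What we believe to be new is the use of division
in an arbitrary norm, applied to commutators, together with the direct
route to Proposition~\ref{base}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and examples}

We recall the definitions of \cite[Section 2]{DK}. Algebras are
complex, and isomorphisms are linear but are not assumed continuous.
By a \textit{character} we mean a multiplicative linear functional,
possibly zero. On a Banach algebra it has norm at most one.

Suppose first that $X$ is compact. Write $P(X,\eta)$ for the algebra
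of polynomials $\sum_n f_nU^n$, with $f_n\in C(X)$, subject to
\[
 Uf=(f\circ\eta)U .
\]
Let $\A$ be a Banach algebra with the following properties.
\begin{itemize}
\item[(1)] $P(X,\eta)$ is a dense subalgebra of $\A$, with the same
identity.
\item[(2)] $C(X)$ is closed in $\A$, and there is a homomorphism
$E_0:\A\to C(X)$ which fixes $C(X)$ pointwise and has kernel $\A U$.
\item[(3)] If $a\in\A$ and $aU=0$, then $a=0$.
\end{itemize}
The maps $a\mapsto E_0(a)(x)$ are characters, so
$\|E_0(a)\|_\infty\le\|a\|$. By the open mapping theorem the two norms
on $C(X)$ are equivalent. Thus $E_0$ is bounded and $\A U$ is closed.
Each $a\in\A$ can be written uniquely as
\[
 a=E_0(a)+L(a)U, \qquad L(a)\in\A,
\]
and $L$ is bounded, again by the open mapping theorem. The bounded
maps $E_n=E_0L^n$ send a polynomial $\sum_k f_kU^k$ to its coefficient
$f_n$.

\begin{defn}\label{conjalg}
For compact $X$, a \textit{topological conjugacy algebra} for
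$(X,\eta)$ is a Banach algebra satisfying (1)--(3) and
\begin{itemize}
\item[(4)] $\limsup_n\big(\|E_n\|\,\|U^n\|\big)^{1/n}\le1$.
\end{itemize}
For non-compact $X$, extend $\eta$ to the one-point compactification
$\hat X$ by fixing $\infty$, and take a topological conjugacy algebra
$\hat\A$ for the extended system. The closure in $\hat\A$ of the
polynomials with coefficients in $C_0(X)$ is then called a topological
conjugacy algebra for $(X,\eta)$.
\end{defn}

When $X$ is compact we set $\hat X=X$ and $\hat\A=\A$. From now on,
polynomials in $\A$ have coefficients in $C_0(X)$. The element $U$
need not lie in $\A$, but $Ug=(g\circ\eta)U$ does for every
$g\in C_0(X)$, because $\eta$ is proper. The bounded maps $L$ and
$a\mapsto aU$ preserve the polynomials, and so they preserve $\A$.
Likewise $E_n(\A)\subseteq C_0(X)$. Hence the kernel of
$E_0:\A\to C_0(X)$ is $\A U$ in the non-compact case too.

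The next lemma is obvious when $X$ is compact.

\begin{lem}\label{basic}
Let $\A$ be a topological conjugacy algebra for $(X,\eta)$.
\begin{itemize}
\item[(i)] $C_0(X)$ and $C_0(X)U$ generate $\A$ as a Banach algebra.
\item[(ii)] If $a\in\A$ and $aUg=0$ for all $g\in C_0(X)$, then $a=0$.
\end{itemize}
\end{lem}

\begin{proof}
For each compact $K\subseteq X$ choose $e_K\in C_0(X)$ with
$0\le e_K\le1$ and $e_K|_K=1$. If $g$ has compact support, then
$gU^ne_K=gU^n$ as soon as $K\supseteq\eta^n(\supp g)$. Such monomials
span a dense subspace of $\A$, and the identity
$gU^{n+1}=(gU^n)(e_KU)$ gives (i) by induction. Since the net $(e_K)$
is bounded, we also have $be_K\to b$ for every $b\in\A$. In (ii) this
yields $aU=\lim_K aUe_K=0$, so $a=0$ by (3).
\end{proof}

\begin{eg}[{\cite[Examples 2.4 and 2.5]{DK}}]\label{orbit}
On $\bigoplus_{x\in\hat X}\ell^2(\bbZ^+)$, let $U$ be the direct sum
of the backward shifts, and let $f\in C(\hat X)$ act on the summand at
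$x$ as
\[
 \diag\big(f(x),f(\eta(x)),f(\eta^2(x)),\dots\big).
\]
Then $Uf=(f\circ\eta)U$, and the first row of $\sum_n f_nU^n$ in that
summand is $(f_0(x),f_1(x),\dots)$. So $P(\hat X,\eta)$ is faithfully
represented, $C(\hat X)$ isometrically, and the coefficient maps
extend to contractions on the norm closure $\hat\A$. Since $UU^*=I$,
the map $a\mapsto aU$ is isometric. This gives (3), and shows that
$\ker E_0$, which is the closure of $P(\hat X,\eta)U$, equals
$\hat\A U$. Condition (4) holds because $\|E_n\|\le1$ and $\|U\|\le1$.
We obtain a topological conjugacy algebra $\A_{X,\eta}$ for
$(X,\eta)$.

If $X$ is not compact, $\A_{X,\eta}$ vanishes on the summand at
$\infty$, which we discard. Transposition of matrices is then an
anti-isomorphism of $\A_{X,\eta}$ onto the closed algebra generated by
the operators $f$ and $U^*g$, for $f,g\in C_0(X)$. The latter algebra
is the semicrossed product $C_0(X)\times_\eta\bbZ^+$.
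\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The characters of a conjugacy algebra}

Each point $x\in X$ gives a character $\theta_x(a)=E_0(a)(x)$ of $\A$.
About the other characters we need only one fact.

\begin{lem}\label{real}
Let $\A$ be a topological conjugacy algebra, and suppose that every
character of $\A$ takes a real value at $a\in\A$. Then
$\theta(a)=\theta(E_0(a))$ for every character $\theta$ of $\A$.
\end{lem}

\begin{proof}
For $|z|<1$, condition (4) shows that
\[
 \theta^{(z)}(b)=\sum_{n\ge0}\theta\big(E_n(b)U^n\big)z^n,
 \qquad b\in\A,
\]
defines a bounded functional. On polynomials it is the composition of
$\theta$ with the endomorphism which replaces $U$ by $zU$. So it is a
character, and $\|\theta^{(z)}\|\le1$. The function
$z\mapsto\theta^{(z)}(a)$ is analytic and real valued, and therefore
has the constant value $\theta^{(0)}(a)=\theta(E_0(a))$. As $z\to1$,
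the contractions $\theta^{(z)}$ converge to $\theta$ at each
polynomial, and hence at $a$.
\end{proof}

This is enough to identify the underlying spaces. We use the symbols
$U$ and $E_0$ for both of the algebras involved.

\begin{prop}\label{base}
Let $\A$ and $\B$ be topological conjugacy algebras for $(X,\eta)$ and
$(Y,\tau)$, and let $\gamma:\A\to\B$ be an isomorphism. Then there is
a homeomorphism $\sigma:Y\to X$ such that
\[
 E_0(\gamma(f))=f\circ\sigma
 \quad\text{and}\quad
 E_0(\gamma^{-1}(g))=g\circ\sigma^{-1}
\]
for all $f\in C_0(X)$ and $g\in C_0(Y)$.
\end{prop}

\begin{proof}
Consider the homomorphisms $\varphi=E_0\gamma|_{C_0(X)}$ and
$\psi=E_0\gamma^{-1}|_{C_0(Y)}$. Let $f\in C_0(X)$ be real. Every
character of $\B$ is real at $\gamma(f)$, since its composition with
$\gamma$ restricts on $C_0(X)$ to zero or to a point evaluation.
Applying Lemma~\ref{real} to $\gamma(f)$ and the character
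$\theta_x\gamma^{-1}$, we get
\[
 f(x)=\theta_x\gamma^{-1}(\gamma(f))
     =\theta_x\gamma^{-1}(\varphi(f))=\psi(\varphi(f))(x),
 \qquad x\in X.
\]
So $\psi\varphi=\id$ by linearity, and $\varphi\psi=\id$ by symmetry.
By Gelfand duality, the isomorphism $\varphi:C_0(X)\to C_0(Y)$ is
composition with a homeomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isomorphisms and conjugacy}

Let $\B$ be a topological conjugacy algebra for $(Y,\tau)$. The ideal
$\J=\ker E_0=\B U$ contains every commutator, because $C_0(Y)$ is
commutative. For $y\in Y$, condition (3) allows us to define a
non-zero linear functional on $\J$ by
\[
 \mu_y(cU)=\theta_y(c), \qquad c\in\B .
\]
For $b\in\B$ and $k\in\J$ it satisfies
\begin{equation}\label{module}
 \mu_y(bk)=\theta_y(b)\,\mu_y(k)
 \quad\text{and}\quad
 \mu_y(kb)=\mu_y(k)\,\theta_{\tau(y)}(b).
\end{equation}
The first identity is immediate. For the second, write $k=cU$ and
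$b=g+dU$, where $g=E_0(b)$ and $d\in\B$. Then
$kb=\big(c\,(g\circ\tau)+kd\big)U$, and $\theta_y(kd)=0$.

The following observation is all the continuity that we require.

\begin{lem}\label{division}
The functional $\mu_y$ is bounded with respect to every Banach algebra
norm on $\B$.
\end{lem}

\begin{proof}
Fix such a norm; all topological terms in this proof refer to it.
Characters are continuous, so $\J=\bigcap_{v\in Y}\ker\theta_v$ is
closed. Define $T:\J\to\B$ by $T(cU)=c$. Suppose that $c_nU\to0$ and
$c_n\to c$. For each $g\in C_0(Y)$, both $g$ and $Ug$ belong to $\B$,
and so
\[
 cUg=\lim_n c_n(Ug)=\lim_n(c_nU)g=0 .
\]
Hence $c=0$ by Lemma~\ref{basic}(ii). By the closed graph theorem $T$
is bounded, and therefore so is $\mu_y=\theta_yT$.
\end{proof}

We can now prove the theorem of Davidson and Katsoulis.

\begin{thm}\label{main}
Let $\eta$ and $\tau$ be proper continuous self-maps of locally
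compact Hausdorff spaces $X$ and $Y$. The systems $(X,\eta)$ and
$(Y,\tau)$ are conjugate if and only if there are topological
conjugacy algebras $\A$ for $(X,\eta)$ and $\B$ for $(Y,\tau)$ which
are isomorphic as algebras.
\end{thm}

\begin{proof}
A conjugacy matches the summands in Example~\ref{orbit}, and so makes
$\A_{X,\eta}$ and $\A_{Y,\tau}$ unitarily equivalent.

For the converse, let $\gamma:\A\to\B$ be an isomorphism, and take
$\sigma$ from Proposition~\ref{base}. We must show that
\begin{equation}\label{goal}
 \sigma(\tau(y))=\eta(\sigma(y))
\end{equation}
for each $y\in Y$. This is trivial if $\tau$ fixes $y$ and $\eta$
fixes $\sigma(y)$. Replacing $\gamma$, $\sigma$, $y$ by $\gamma^{-1}$,
$\sigma^{-1}$, $\sigma(y)$ gives an equivalent equation and exchanges
these two conditions. So we may assume that $\tau(y)\ne y$.

The characters $\alpha=\theta_y\gamma$ and
$\beta=\theta_{\tau(y)}\gamma$ of $\A$ act on $C_0(X)$ as evaluation
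at the distinct points $\sigma(y)$ and $\sigma(\tau(y))$. Choose
$h\in C_0(X)$ with $\alpha(h)=0$ and $\beta(h)=1$, and put
\[
 \delta(a)=\mu_y\big(\gamma(ah-ha)\big), \qquad a\in\A .
\]
Lemma~\ref{division}, applied to the norm
$b\mapsto\|\gamma^{-1}(b)\|$, shows that $\delta$ is bounded. Clearly
$\delta$ vanishes on $C_0(X)$. It is not zero, since \eqref{module}
gives $\delta(\gamma^{-1}(k))=\mu_y(k)$ for $k\in\J$. Moreover,
\eqref{module} and the identity $[ab,h]=a[b,h]+[a,h]b$ give
\[
 \delta(ab)=\alpha(a)\,\delta(b)+\delta(a)\,\beta(b),
 \qquad a,b\in\A .
\]
Thus $\ker\delta$ is a proper closed subalgebra of $\A$ containing
$C_0(X)$. By Lemma~\ref{basic}(i), there is $g\in C_0(X)$ with
$\delta(gU)\ne0$. Applying $\delta$ to the relation
$(gU)f=(f\circ\eta)(gU)$, we obtain
\[
 \delta(gU)\,\beta(f)=\alpha(f\circ\eta)\,\delta(gU),
 \qquad f\in C_0(X).
\]
Therefore $f(\sigma(\tau(y)))=f(\eta(\sigma(y)))$ for all
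$f\in C_0(X)$, which is \eqref{goal}.
\end{proof}

By Example~\ref{orbit}, two semicrossed products are isomorphic
exactly when the algebras $\A_{X,\eta}$ and $\A_{Y,\tau}$ are. So we
also recover \cite[Corollary 4.7]{DK}.

\begin{cor}
The semicrossed products $C_0(X)\times_\eta\bbZ^+$ and
$C_0(Y)\times_\tau\bbZ^+$ are isomorphic as algebras if and only if
$(X,\eta)$ and $(Y,\tau)$ are conjugate.
\end{cor}

\begin{rem}
Condition (4) entered the argument only through Lemma~\ref{real}, and
it cannot be omitted. Let $K\subseteq\bbC$ be the union of the closed
discs of radius one centred at $0$ and $3$, and let $\A$ be the
algebra of continuous functions on $K$ which are analytic in its
interior. Being the direct sum of two disc algebras, $\A$ is a
topological conjugacy algebra for the identity map on two points. It
also satisfies (1)--(3) for the one-point system, with $U$ the
coordinate function and $E_0$ evaluation at $0$. Here the density of
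the polynomials follows from Mergelyan's theorem.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
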